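\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\hf}{\tfrac12}
\newcommand{\thf}{\tfrac32}
\DeclareMathOperator{\tr}{tr}

\title{An Elementary Evaluation of Archimedean Zeta Integrals on $U(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E45; Secondary 11F27, 11F67}

\begin{document}

\begin{abstract}
D.~Liu evaluated the archimedean zeta integrals on $U(2,1)$ that pair a joint harmonic of the Weil representation with a discrete series, working case by case with Schmid operators and hypergeometric functions. We give a short uniform proof. Both matrix coefficients come from one factorization in $SL_2$, and the zeta integral becomes the integral of two powers over a sector of the plane. We also correct one of the eleven stated values.
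\end{abstract}

\maketitle

\section{Introduction}

For two unitary groups of the same size, the Rallis inner product formula expresses the norm of a theta lift as a central $L$-value times local zeta integrals (cf. \cite{L2, HLS}). Arithmetic applications call for the exact values of these integrals. At a real place carrying a discrete series, the integral measures how much of a joint harmonic lies in the corresponding isotypic subspace of the Weil representation.

Liu \cite{Liu} computed it for every discrete series of $U(2,1)$. Lin and Liu \cite{LL} then treated the holomorphic discrete series of $U(n,1)$ by a shorter method, following Garrett \cite{G}. That method does not cover the middle discrete series of $U(2,1)$, for which the proof in \cite{Liu} is the only one we know. Our aim is to handle all discrete series of $U(2,1)$ by one elementary calculation.

The setting is as follows. Let $V$ be a Hermitian space of signature $(2,1)$, let $G=U(V)$ have maximal compact subgroup $K$, and let $\psi(t)=e^{2\pi i at}$ with $a>0$. A $3$-dimensional skew-Hermitian space $V'$ gives a unitary oscillator representation $\omega_{V,V',\psi}$ of the metaplectic double cover $\widetilde G$. For distinct $\lambda_1,\lambda_2,\lambda_3\in\frac12+\mathbb Z$ with $\lambda_1>\lambda_2$, let $\pi_\lambda$ be the genuine discrete series with Harish-Chandra parameter $\lambda$, and $\tau_\lambda$ its minimal $\widetilde K$-type. It is a subrepresentation of $\omega_{V,V',\psi}$ for exactly one isometry class of $V'$ \cite{L1,P}. Write $P_\lambda$ for the orthogonal projection onto the $\pi_\lambda$-isotypic subspace. The problem is to find the constant $c_\lambda=c_{\psi,V,\lambda}$ such that
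\begin{equation}\label{defc}
\|P_\lambda\phi\|=c_\lambda\|\phi\|
\end{equation}
for all joint harmonics $\phi$ of type $\tau_\lambda$. We keep the numbering of \cite[Theorem 1.1]{Liu}.

\begin{theorem}\label{main}
The constant $c_\lambda$ is given by the following table, in which the $\mu$'s, $\nu$'s, $\alpha$ and $\beta$ are non-negative integers. In case $(1)$ the space $V'$ is anisotropic.
\[
\renewcommand{\arraystretch}{1.55}
\begin{array}{c|l|l|c}
 & \lambda & \text{range} & c_\lambda^2\\ \hline
(1a) & (-\mu_2-\hf,\,-\mu_1-\thf,\,\nu+\hf) & \mu_1\ge\mu_2 & 1\\
(1b) & (\nu_1+\thf,\,\nu_2+\hf,\,-\alpha-\hf) & \nu_1\ge\nu_2 & 1\\
(2) & (-\mu_2-\hf,\,-\mu_1-\thf,\,-\alpha+\thf) & \alpha-4\ge\mu_1\ge\mu_2 &
\frac{(\alpha-\mu_1-3)(\alpha-\mu_2-2)}{(\alpha-1)\alpha}\\
(3) & (-\mu_2+\hf,\,-\mu_1-\hf,\,-\alpha-\hf) & \mu_1\ge\mu_2\ge\alpha+2 &
\frac{(\mu_2-\alpha-1)(\mu_1-\alpha)}{\mu_2(\mu_1+1)}\\
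(4) & (-\mu_2-\hf,\,-\mu_1-\hf,\,-\alpha+\hf) & \mu_1\ge\alpha\ge\mu_2+2 &
\frac{(\mu_1-\mu_2)(\mu_1-\alpha+1)(\alpha-\mu_2-1)}{(\mu_1-\mu_2+1)(\mu_1+1)\alpha}\\
(5) & (\nu+\hf,\,-\mu-\hf,\,\beta-\hf) & \beta\ge\nu+2 &
\frac{(\beta+\mu)(\beta-\nu-1)}{(\beta+\mu+1)\beta}\\
(6) & (\nu-\hf,\,-\mu-\hf,\,\beta+\hf) & \nu\ge\beta+2 &
\frac{(\nu-\beta-1)(\nu+\mu)}{\nu(\nu+\mu+1)}\\
(7) & (\nu_1+\hf,\,\nu_2-\hf,\,\beta+\hf) & \nu_1\ge\nu_2\ge\beta+2 &
\frac{(\nu_1-\beta)(\nu_2-\beta-1)}{(\nu_1+1)\nu_2}\\
(8) & (\nu_1+\thf,\,\nu_2+\hf,\,\beta-\thf) & \beta-4\ge\nu_1\ge\nu_2 &
\frac{(\beta-\nu_1-3)(\beta-\nu_2-2)}{(\beta-1)\beta}\\
(9) & (\nu_1+\hf,\,\nu_2+\hf,\,\beta-\hf) & \nu_1\ge\beta\ge\nu_2+2 &
\frac{(\nu_1-\nu_2)(\nu_1-\beta+1)(\beta-\nu_2-1)}{(\nu_1-\nu_2+1)(\nu_1+1)\beta}\\
(10) & (\nu+\hf,\,-\mu-\hf,\,-\alpha+\hf) & \alpha\ge\mu+2 &
\frac{(\alpha+\nu)(\alpha-\mu-1)}{(\alpha+\nu+1)\alpha}\\
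(11) & (\nu+\hf,\,-\mu+\hf,\,-\alpha-\hf) & \mu\ge\alpha+2 &
\frac{(\mu-\alpha-1)(\mu+\nu)}{\mu(\mu+\nu+1)}
\end{array}
\]
\end{theorem}

Case (3) differs from the arXiv version of \cite{Liu}, where the denominator is $(\mu_2+\alpha)(\mu_1+\alpha+1)$. For $\alpha>0$ that value is incompatible with (7), because contragredient representations have the same constant (Section 2.2). The slip occurs in subcase (C1, II) of the proof of Theorem C1 there: the exponent of $\cosh t$ should be $2i-2\mu_1-4$, not $2i-2\mu_1-2\alpha-4$. The corrected value agrees with \cite[Theorem 1.1(i)]{LL} for $n=2$. All other values are unchanged.

The paper is arranged as follows. Section 2 fixes notation and states the general facts we use, together with a factorization in $SL_2$. In Section 3 this factorization gives the matrix coefficients of the Weil representation, and the binomial theorem collapses a weighted sum of them to a product. In Section 4 it gives the matrix coefficients of the discrete series, once the Casimir operator has supplied a one-step recursion for certain norms. These coefficients are averages of the very same binomial weights. In Section 5 the two results therefore combine into a single elementary integral. No differential equations, special functions or integral kernels are needed, and the cases enter only through two tables of data.

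Some ingredients are not new. The harmonic polynomials of Section 3.1 are those chosen in \cite[\S3.2]{Liu}. Triangular factorizations are the basis of \cite{G,LL}, and Proposition \ref{weil} is close to \cite[Proposition 6.1]{LL}. The missing $\widetilde K$-type used in Section 4 is also what underlies Schmid's equations. Proposition \ref{ds} is an Euler integral for the hypergeometric functions of \cite[\S4.4]{Liu}, where a related integral is used later for one subcase; its form was suggested by Flensted-Jensen's integral formula \cite{FJ}. Lemma \ref{orth} is standard (cf. \cite{HLS}, and \cite{J} for a similar argument). We prove all of these statements below. What is new, to our knowledge, is the direct derivation of Proposition \ref{ds} and its pairing with Proposition \ref{sum}.

\section{Preliminaries}

\subsection{The group and its discrete series}

Take $G=U(2,1)$ and $K=U(2)\times U(1)$, and regard $SU(2)$ as a subgroup of $\widetilde K$. Let $X_{ij}$ be the elementary matrices in $\mathfrak g_{\mathbb C}=\mathfrak{gl}_3$, and write weights in the standard basis $e_1,e_2,e_3$. In a unitary representation $X_{a3}^*=-X_{3a}$ for $a=1,2$. Put
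\[
H=X_{11}-X_{33},\qquad a_t=\exp t(X_{13}+X_{31}),\qquad u=\sinh^2t .
\]
We normalize the Haar measure so that, for $K$-bi-invariant $f$,
\begin{equation}\label{haar}
\int_Gf(g)\,dg=\int_0^\infty f(a_t)\sinh^2t\,\sinh 2t\,dt=\int_0^\infty f(a_t)\,u\,du .
\end{equation}
We use three general facts about discrete series (\cite[Theorem 9.20]{K} and \cite[\S23]{HC}). They apply to $\widetilde G$, which is the product of its compact center and $SU(2,1)$.

\begin{enumerate}
\item[(D1)] The Casimir element $\Omega=\sum_{i,j}X_{ij}X_{ji}$ acts on $\pi_\lambda$ by $|\lambda|^2-2$.
\item[(D2)] Let $\Delta^+$ be the set of roots that are positive on $\lambda$, with half sum $\rho$. The type $\tau_\lambda$ has multiplicity one and highest weight $\Lambda=\lambda+\rho-(e_1-e_2)$. The highest weight of any $\widetilde K$-type of $\pi_\lambda$ is $\Lambda$ plus a sum of roots in $\Delta^+$.
\item[(D3)] The formal degree of $\pi_\lambda$ is $C\,d(\lambda)$, where $C$ is independent of $\lambda$ and
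\[
d(\lambda)=|(\lambda_1-\lambda_2)(\lambda_1-\lambda_3)(\lambda_2-\lambda_3)|.
\]
\end{enumerate}

\subsection{The Fock model and joint harmonics}

We recall the standard model (cf. \cite{F,Ho,P}). The four classes of $V'$ correspond to signatures $(p,q)$ with $p+q=3$. The representation $\omega=\omega_{V,V',\psi}$ acts on the completion of $\mathscr P=\mathbb C[z_{ij}:1\le i,j\le3]$ for the inner product in which $\partial_{ij}=\partial/\partial z_{ij}$ is adjoint to $z_{ij}$. For $a,b\in\{1,2\}$ and a column index $j$, set
\begin{align*}
R_j(X_{ab})&=z_{aj}\partial_{bj}+\hf\delta_{ab}, & R_j(X_{a3})&=z_{aj}z_{3j},\\
R_j(X_{33})&=-z_{3j}\partial_{3j}-\hf, & R_j(X_{3a})&=-\partial_{aj}\partial_{3j}.
\end{align*}
Then $X\in\mathfrak g_{\mathbb C}$ acts by $X^++X^-$, where
\begin{equation}\label{fock}
X^+=\sum_{j\le p}R_j(X),\qquad X^-=-\sum_{j>p}R_j({}^tX).
\end{equation}
Thus $\omega=\omega^+\otimes\omega^-$, the two factors being carried by the first $p$ and the last $q$ columns. The space $\mathscr H\subset\mathscr P$ of joint harmonics is the common kernel of
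\begin{equation}\label{harm}
X_{3a}^+,\quad X_{a3}^-\quad(a=1,2),\qquad
\partial_{1j}\partial_{1k}+\partial_{2j}\partial_{2k},\quad\partial_{3j}\partial_{3k}\quad(j\le p<k).
\end{equation}

Let $K'=U(p)\times U(q)$. By \cite[\S3]{Ho}, $\mathscr H$ is stable under $\widetilde K\times\widetilde K'$, and each nonzero $\widetilde K$-isotypic subspace of $\mathscr H$ is irreducible for this group. Since $P_\lambda$ commutes with $\widetilde K\times\widetilde K'$, Schur's lemma gives (\ref{defc}) with some $c_\lambda\ge0$, for any signature in which $\tau_\lambda$ occurs in $\mathscr H$. We shall name a signature for each $\lambda$ and find $c_\lambda>0$. By uniqueness it is then the signature of the space $V'$ in Theorem \ref{main}. The choice of $K'$ is immaterial, as $P_\lambda$ commutes with all of $\widetilde U(V')$.

Complex conjugation carries $\omega_{V,V',\psi}$ to $\omega_{V,-V',\psi}$ and joint harmonics to joint harmonics. It carries $\pi_\lambda$ to $\pi_{\lambda^\vee}$, where $\lambda^\vee=(-\lambda_2,-\lambda_1,-\lambda_3)$. Hence $c_{\lambda^\vee}=c_\lambda$. Cases (1b), (2), (7), (10), with their stated values, arise in this way from (1a), (8), (3), (5) respectively. So \emph{from now on we assume $\lambda_3>\lambda_2$}, which leaves exactly the other eight lines of the table.

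Put $r=\Lambda_1-\Lambda_2$, so that $\dim\tau_\lambda=r+1$. We record $\Lambda$ from (D2), and define an integer $m$, by
\begin{equation}\label{Lm}
(\Lambda,m)=\begin{cases}(\lambda,\ \lambda_1-\lambda_3+1)&\text{if }\lambda_1>\lambda_3,\\
(\lambda-e_1+e_3,\ 0)&\text{if }\lambda_1<\lambda_3.\end{cases}
\end{equation}

\subsection{A factorization in $SL_2$}

Let $\sigma$ be $\omega$ or $\pi_\lambda$, and let $\mathscr D$ be $\mathscr P$ or the space of $\widetilde K$-finite vectors accordingly. All vectors in $\mathscr D$ are analytic, so $\langle\sigma(a_t)f,f\rangle$ is real analytic on $\mathbb R$ for $f\in\mathscr D$. It is therefore determined by its Taylor series at $0$.

\begin{lemma}\label{sl2}
Let $E,F,Z$ be operators on $\mathscr D$ with $[Z,E]=2E$, $[Z,F]=-2F$ and $[E,F]=Z$. Suppose that $F=-E^*$, that $Z$ is diagonalizable, and that $E+F$ is the action of $X_{13}+X_{31}$. For $f\in\mathscr D$ put $f_t=(\cosh t)^{Z/2}f$. Then, as power series in $t$,
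\[
\langle\sigma(a_t)f,f\rangle=\sum_{j,k\ge0}\frac{(-1)^j(\sinh t)^{j+k}}{j!\,k!}\langle E^kf_t,E^jf_t\rangle .
\]
\end{lemma}

\begin{proof}
With $c=\cosh t$ and $s=\sinh t$ we have
\[
\begin{bmatrix}c&s\\ s&c\end{bmatrix}=
\begin{bmatrix}c^{1/2}&0\\0&c^{-1/2}\end{bmatrix}
\begin{bmatrix}1&0\\ s&1\end{bmatrix}
\begin{bmatrix}1&s\\0&1\end{bmatrix}
\begin{bmatrix}c^{1/2}&0\\0&c^{-1/2}\end{bmatrix}.
\]
So $e^{t(E+F)}=c^{Z/2}e^{sF}e^{sE}c^{Z/2}$ in every finite-dimensional $\mathfrak{sl}_2$-module. These modules separate the enveloping algebra, so the identity holds in $U(\mathfrak{sl}_2)[[t]]$. Apply it to $f$ and pair with $f$, using $F^*=-E$ and $Z^*=Z$.
\end{proof}

\section{Matrix coefficients of the Weil representation}

\subsection{Explicit joint harmonics}

Let $D=z_{11}z_{22}-z_{12}z_{21}$ and $D'=z_{12}z_{23}-z_{13}z_{22}$. We choose $p$, and polynomials $\phi^\pm$ in the space of $\omega^\pm$, as follows. The last column is the weight $\eta=(\eta_1,\eta_2,\eta_3)$ of $\phi^-$ in $\omega^-$.
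{\small
\[
\renewcommand{\arraystretch}{1.35}\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|l|c|l|l|l}
\text{case}&\Lambda&p&\phi^+&\phi^-&\eta\\ \hline
(1a)&(-\mu_2-\thf,-\mu_1-\thf,\nu+\thf)&0&1&z_{23}^{\mu_1-\mu_2}D'^{\mu_2}z_{31}^\nu&\Lambda\\
(3),(4)&(-\mu_2-\hf,-\mu_1-\hf,-\alpha+\hf)&1&z_{31}^\alpha&z_{23}^{\mu_1-\mu_2}D'^{\mu_2}&(-\mu_2-1,-\mu_1-1,1)\\
(5),(6)&(\nu-\hf,-\mu-\hf,\beta+\hf)&1&z_{11}^\nu&z_{23}^\mu z_{32}^\beta&(-1,-\mu-1,\beta+1)\\
(8),(9)&(\nu_1+\hf,\nu_2+\hf,\beta-\hf)&2&z_{11}^{\nu_1-\nu_2}D^{\nu_2}&z_{33}^\beta&(-\hf,-\hf,\beta+\hf)\\
(11)&(\nu+\hf,-\mu+\hf,-\alpha-\hf)&2&z_{11}^\nu z_{32}^\alpha&z_{23}^\mu&(-\hf,-\mu-\hf,\hf)
\end{array}
\]}%
Rescale $\phi^\pm$ to unit length and put $\phi=\phi^+\phi^-$. By (\ref{fock}), $X_{12}^\pm\phi^\pm=0$ and $\phi$ has weight $\Lambda$. No column of $(z_{ij})$ contributes to $\phi$ both from row $3$ and from rows $1,2$, and no row contributes to both $\phi^+$ and $\phi^-$. Hence every term of every operator in (\ref{harm}) kills $\phi$.

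It follows that $\phi$ is a highest weight vector of a copy $W\subset\mathscr H$ of $\tau_\lambda$. Let $\phi_0=\phi,\phi_1,\ldots,\phi_r$ be an orthonormal basis of $W$ with $\phi_i$ of weight $\Lambda-i(e_1-e_2)$. Write
\[
h_i=\Lambda_1-\Lambda_3-i,\qquad A_i(t)=\langle\omega(a_t)\phi_i,\phi_i\rangle ,
\]
so that $H\phi_i=h_i\phi_i$.

\subsection{Matrix coefficients for the joint harmonics}

\begin{proposition}\label{weil}
For $f\in\mathscr H$ we have $\langle\omega(a_t)f,f\rangle=\langle(\cosh t)^{H^--H^+}f,f\rangle$. In particular $|A_i(t)|\le(1+u)^{-3/2}$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{sl2} to
\[
E=X_{31}^++X_{13}^-,\qquad F=X_{13}^++X_{31}^-,\qquad Z=H^--H^+ .
\]
The kernel of $E$ contains $f$ and is $Z$-stable, so only the term $j=k=0$ survives. The bound holds because $-Z=3+\sum_j(z_{1j}\partial_{1j}+z_{3j}\partial_{3j})\geq 3$.
\end{proof}

For $0\le x\le1$ introduce the binomial weights
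\[
b_i^n(x)=\binom ni x^{n-i}(1-x)^i,\qquad i=0,\ldots,n.
\]

\begin{proposition}\label{sum}
We have
\[
\sum_{i=0}^rb_i^r(x)(\cosh t)^{h_i}A_i(t)=(1+u)^{\eta_2-\eta_3}(1+ux)^{\eta_1-\eta_2}.
\]
\end{proposition}

\begin{proof}
Choose $\kappa\in SU(2)$ with $|\kappa_{11}|^2=x$. If $v$ is a unit highest weight vector of $\mathrm{Sym}^n\mathbb C^2$, then the weight component of $\kappa v$ lying $i$ steps below the top has squared norm $b_i^n(x)$. We use this fact twice.

Since $H=H^++H^-$, Proposition \ref{weil} gives $(\cosh t)^{h_i}A_i(t)=\langle(1+u)^{H^-}\phi_i,\phi_i\rangle$. The operator $H^-$ preserves weight spaces. So, by the fact above for $v=\phi$, the left side of the proposition equals
\[
\langle(1+u)^{H^-}\kappa\phi,\kappa\phi\rangle=\langle(1+u)^{H^-}\kappa\phi^-,\kappa\phi^-\rangle .
\]
By the same fact for $v=\phi^-$ and $n=\eta_1-\eta_2$, this is
\[
\sum_{i=0}^nb_i^n(x)(1+u)^{\eta_1-\eta_3-i}=(1+u)^{\eta_2-\eta_3}\big(x(1+u)+1-x\big)^n.\qedhere
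\]
\end{proof}

\section{Matrix coefficients of the discrete series}

Let $\mathscr S_n$ be the $SU(2)$-module of homogeneous polynomials of degree $n$ in $w_1,w_2$, with highest weight vector $w_1^n$. Its invariant norm is given by $\int_S|f|^2$, where $S$ is the unit sphere of $\mathbb C^2$ with its invariant probability measure. The function $x=|w_1|^2$ on $S$ is uniformly distributed in $[0,1]$. Fix an $SU(2)$-equivariant isometry $T_0:\mathscr S_r\to\tau_\lambda\subset\pi_\lambda$, and write $(m)_k=m(m+1)\cdots(m+k-1)$.

\begin{lemma}\label{norm}
For $f\in\mathscr S_r$ and $k\ge0$,
\[
\|X_{13}^kT_0f\|^2=k!\,(m)_k\int_S|w_1|^{2k}|f|^2 .
\]
\end{lemma}

\begin{proof}
Identify $\mathfrak p_+=\mathbb CX_{13}+\mathbb CX_{23}$ with $\mathscr S_1$ by $X_{a3}\mapsto w_a$. The kernel of the multiplication map $\mathscr S_1\otimes\mathscr S_r\to\mathscr S_{r+1}$ is zero if $r=0$. Otherwise it is the component of $\mathfrak p_+\otimes\tau_\lambda$ with highest weight $\Lambda+e_2-e_3$. As $\lambda_2<\lambda_3$, this type does not occur in $\pi_\lambda$, by (D2). Hence
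\[
X_{13}T_0(w_2f)=X_{23}T_0(w_1f),\qquad f\in\mathscr S_{r-1}.
\]
Since $X_{13}$ and $X_{23}$ commute, it follows that for $i+j=k$ and a monomial $f\in\mathscr S_r$ the vector $X_{13}^iX_{23}^jT_0f$ depends only on the product $w_1^iw_2^jf$. This defines $SU(2)$-maps $T_k:\mathscr S_{r+k}\to\pi_\lambda$ with $X_{a3}T_kf=T_{k+1}(w_af)$. By Schur's lemma $\|T_kf\|^2=\gamma_k\int_S|f|^2$ for constants $\gamma_k$, with $\gamma_0=1$. It remains to show that $\gamma_k=k!\,(m)_k$.

The vector $v=T_k(w_1^{r+k})$ has weight $\Lambda+k(e_1-e_3)$ and is killed by $X_{12}$. Also
\[
\Omega+2=(X_{11}+1)^2+X_{22}^2+(X_{33}-1)^2+2\sum_{i<j}X_{ji}X_{ij}.
\]
So (D1) gives
\[
2\big(\|X_{13}v\|^2+\|X_{23}v\|^2\big)=\big(|\Lambda+(k+1)(e_1-e_3)|^2-|\lambda|^2\big)\|v\|^2 .
\]
Because $|w_1|^2+|w_2|^2=1$ on $S$, this reads
\[
2\gamma_{k+1}=\big(|\Lambda+(k+1)(e_1-e_3)|^2-|\lambda|^2\big)\gamma_k .
\]
Now use (\ref{Lm}). If $\lambda_1>\lambda_3$, we get $\gamma_{k+1}=(k+1)(k+m)\gamma_k$. If $\lambda_1<\lambda_3$, the factor on the right vanishes at $k=0$, so $\gamma_k=0=k!\,(0)_k$ for all $k\ge1$.
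\end{proof}

Let $v_i\in\tau_\lambda$ be a unit vector of weight $\Lambda-i(e_1-e_2)$, and put $B_i(t)=\langle\pi_\lambda(a_t)v_i,v_i\rangle$.

\begin{proposition}\label{ds}
For $i=0,\ldots,r$,
\[
B_i(t)=(r+1)(\cosh t)^{h_i}\int_0^1b_i^r(x)(1+ux)^{-m}\,dx .
\]
\end{proposition}

\begin{proof}
We have $v_i=T_0f$ with $f$ a multiple of $w_1^{r-i}w_2^i$. Since $\int_0^1b_i^r(x)\,dx=1/(r+1)$, we get $|f|^2=(r+1)b_i^r(x)$ on $S$. Apply Lemma \ref{sl2} to $(E,F,Z)=(X_{13},X_{31},H)$. The terms with $j\ne k$ vanish because the weights differ. By Lemma \ref{norm}, the Taylor series of $B_i(t)$ is therefore
\[
(r+1)(\cosh t)^{h_i}\sum_{k\ge0}\frac{(m)_k}{k!}\int_0^1(-ux)^k\,b_i^r(x)\,dx .
\]
By the binomial series, this is also the Taylor series of the asserted expression. Both functions are real analytic on $\mathbb R$, so they agree.
\end{proof}

For $\lambda=(\frac12,-\frac12,\frac32)$ we have $r=m=0$ and $B_0(t)=(1+u)^{-3/2}$. Since $\int_0^\infty(1+u)^{-3}u\,du=\frac12=1/d(\lambda)$, the constant in (D3) is $C=1$ for the measure (\ref{haar}).

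\section{Explicit values of zeta integrals}

Identify $W$ with $\tau_\lambda$ by a $\widetilde K$-isometry. Let $A(g),B(g)\in\mathrm{End}(W)$ be the compressions of $\omega(g)$ to $W$ and of $\pi_\lambda(g)$ to $\tau_\lambda$. The element $a_t$ commutes with $X_{22}$, which has distinct eigenvalues on the $\phi_i$. So $A(a_t)$ and $B(a_t)$ are diagonal, with entries $A_i(t)$ and $B_i(t)$. By Proposition \ref{weil} and (\ref{haar}), $A$ is square integrable.

\begin{lemma}\label{orth}
The entries of $A-c_\lambda^2B$ are orthogonal in $L^2(\widetilde G)$ to the matrix coefficients of $\pi_\lambda$. Consequently
\[
\int_G\tr\big(A(g)B(g)^*\big)\,dg=\frac{c_\lambda^2\,(r+1)^2}{d(\lambda)},\qquad
\int_G\langle\omega(g)\phi,\phi\rangle\,\overline{\tr B(g)}\,dg=\frac{c_\lambda^2}{d(\lambda)} .
\]
\end{lemma}

\begin{proof}
Write $\omega=(\pi_\lambda\otimes M)\oplus\omega'$, where $M$ is the multiplicity space and $\omega'$ has no subrepresentation isomorphic to $\pi_\lambda$. As $\tau_\lambda$ has multiplicity one in $\pi_\lambda$, the restriction of $P_\lambda$ to $W$ is $f\mapsto f\otimes\xi$ for some $\xi\in M$, and $\|\xi\|=c_\lambda$. Hence the entries of $A-c_\lambda^2B$ are square integrable matrix coefficients of $\omega'$.

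Fix a vector $f'$ of $\omega'$. The map $f\mapsto\langle\omega'(\cdot)f,f'\rangle$, defined on those $f$ for which the result lies in $L^2(\widetilde G)$, is a closed operator intertwining $\omega'$ with right translation. By polar decomposition, the closure of its range is equivalent to a subrepresentation of $\omega'$. It thus contains no copy of $\pi_\lambda$, and so is orthogonal to the coefficients of $\pi_\lambda$. The two formulas now follow from the Schur orthogonality relations.
\end{proof}

The second integral in the lemma is the zeta integral of \cite{Liu}, for the unit vector $\phi$. Set
\[
\ell=\eta_3-\eta_2-1,\qquad \ell'=\eta_3-\eta_1+m-2 .
\]
From (\ref{Lm}) and the table in Section 3.1 we read off the following values. In particular $\ell,\ell'>0$.
{\small
\[
\renewcommand{\arraystretch}{1.25}\setlength{\arraycolsep}{4pt}
\begin{array}{c|c|c|c|c|l}
\text{case}&m&r+1&\ell&\ell'&d(\lambda)\\ \hline
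(1a)&0&\mu_1-\mu_2+1&\mu_1+\nu+2&\mu_2+\nu+1&(r+1)\ell\ell'\\
(3)&0&\mu_1-\mu_2+1&\mu_1+1&\mu_2&(r+1)(\mu_1-\alpha)(\mu_2-\alpha-1)\\
(4)&\alpha-\mu_2&\mu_1-\mu_2+1&\mu_1+1&\alpha&r(\mu_1-\alpha+1)(\alpha-\mu_2-1)\\
(5)&0&\nu+\mu+1&\beta+\mu+1&\beta&(r+1)(\beta+\mu)(\beta-\nu-1)\\
(6)&\nu-\beta&\nu+\mu+1&\beta+\mu+1&\nu&r(\beta+\mu+1)(\nu-\beta-1)\\
(8)&0&\nu_1-\nu_2+1&\beta&\beta-1&(r+1)(\beta-\nu_1-3)(\beta-\nu_2-2)\\
(9)&\nu_1-\beta+2&\nu_1-\nu_2+1&\beta&\nu_1+1&r(\nu_1-\beta+1)(\beta-\nu_2-1)\\
(11)&\nu+\alpha+2&\nu+\mu+1&\mu&\nu+\alpha+1&r(\mu-\alpha-1)(\nu+\alpha+1)
\end{array}
\]}

\begin{theorem}\label{uniform}
For $\lambda_3>\lambda_2$ the zeta integral equals $\dfrac1{(r+1)\ell\ell'}$, and
\[
c_\lambda^2=\frac{d(\lambda)}{(r+1)\,\ell\,\ell'} .
\]
\end{theorem}

\begin{proof}
The function $\tr(AB^*)$ is $K$-bi-invariant. By Propositions \ref{ds} and \ref{sum}, its value at $a_t$ is
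\[
\sum_{i=0}^rA_i(t)B_i(t)=(r+1)\int_0^1(1+u)^{-\ell-1}(1+ux)^{\ell-\ell'-1}\,dx .
\]
Integrate against $u\,du$ and substitute $y=ux$. This gives
\begin{align*}
\int_G\tr(AB^*)\,dg&=(r+1)\iint_{0<y<u}(1+u)^{-\ell-1}(1+y)^{\ell-\ell'-1}\,du\,dy\\
&=\frac{r+1}{\ell}\int_0^\infty(1+y)^{-\ell'-1}\,dy=\frac{r+1}{\ell\ell'} .
\end{align*}
Now compare with Lemma \ref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{uniform} shows that $c_\lambda>0$, so the signature chosen in Section 3.1 is that of $V'$. In case (1a) it is $(0,3)$, so $V'$ is anisotropic. Substituting the last table into Theorem \ref{uniform} gives the eight lines with $\lambda_3>\lambda_2$. The other four follow by conjugation, as explained in Section 2.2.
\end{proof}

\begin{thebibliography}{HLS}

\bibitem[FJ]{FJ} M. Flensted-Jensen, \emph{Discrete series for semisimple symmetric spaces}, Ann. of Math. \textbf{111} (1980), 253--311.

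\bibitem[F]{F} G. B. Folland, \emph{Harmonic Analysis in Phase Space}, Ann. of Math. Studies 122, Princeton Univ. Press, 1989.

\bibitem[G]{G} P. Garrett, \emph{Values of Archimedean zeta integrals for unitary groups}, in: Eisenstein Series and Applications, Progr. Math. 258, Birkh\"auser, 2008, 125--148.

\bibitem[HC]{HC} Harish-Chandra, \emph{Harmonic analysis on real reductive groups III}, Ann. of Math. \textbf{104} (1976), 117--201.

\bibitem[HLS]{HLS} M. Harris, J.-S. Li and B. Sun, \emph{Theta correspondences for close unitary groups}, in: Arithmetic Geometry and Automorphic Forms, Adv. Lect. Math. 19, International Press, 2011, 265--307.

\bibitem[Ho]{Ho} R. Howe, \emph{Transcending classical invariant theory}, J. Amer. Math. Soc. \textbf{2} (1989), 535--552.

\bibitem[J]{J} F. Januszewski, \emph{The archimedean Ichino--Ikeda constant for $U(n-1,1)\supset U(n-2,1)$ and period relations of Grobner, Harris and Lin}, arXiv:2611.39944.

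\bibitem[K]{K} A. W. Knapp, \emph{Representation Theory of Semisimple Groups: An Overview Based on Examples}, Princeton Univ. Press, 1986.

\bibitem[L1]{L1} J.-S. Li, \emph{Theta lifting for unitary representations with non-zero cohomology}, Duke Math. J. \textbf{61} (1990), 913--937.

\bibitem[L2]{L2} J.-S. Li, \emph{Non-vanishing theorems for the cohomology of certain arithmetic quotients}, J. Reine Angew. Math. \textbf{428} (1992), 177--217.

\bibitem[LL]{LL} B. Lin and D. Liu, \emph{Archimedean zeta integrals on $U(n,1)$}, arXiv:1601.06511.

\bibitem[Liu]{Liu} D. Liu, \emph{Archimedean zeta integrals on $U(2,1)$}, arXiv:1503.06730.

\bibitem[P]{P} A. Paul, \emph{Howe correspondence for real unitary groups}, J. Funct. Anal. \textbf{159} (1998), 384--431.

\end{thebibliography}

\end{document}
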